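\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Mean value bounds for the discrete Hodge Laplacian]{Mean value bounds for the discrete Hodge Laplacian across dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest eigenvalue of the up-Laplacian $\Delta^+_k$ of a finite simplicial complex is at most the harmonic mean of the $k+1$ largest eigenvalues of $\Delta^+_{k-1}$, and that this mean cannot be replaced by its smallest term. We also strengthen the two estimates of Bartmann and Keller on the extreme eigenvalues of the Hodge Laplacian, as well as their vanishing criterion for cohomology.
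\end{abstract}
\maketitle

\section{Introduction}

The Hodge Laplacian $\Delta^H_k=\Delta^+_k+\Delta^-_k$ of a simplicial complex goes back to Eckmann \cite{Eck}, who identified its kernel with the real cohomology. Since the work of Garland \cite{Gar}, it has been common to control its spectrum by Laplacians of lower dimension. For the bottom of the spectrum this is done in \cite{ABM,LewGaps,LewComp,ZHZ}. For the top, bounds in terms of degrees and neighborhoods can be found in \cite{DR,HLW,ZF}.

O conjectured that the largest eigenvalue $\lambda^+_k$ of $\Delta^+_k$ satisfies $\lambda^+_k\le\lambda^+_{k-1}$. After partial results by Chen, O and Wang \cite{COW}, this was proved by Bartmann and Keller. Their main theorem \cite[Theorem~4.1]{BK} consists of the estimates
\begin{equation}\label{BK}
\begin{split}
(k+1-\alpha_k)\lambda^\circ_k+\alpha_kn&\le(k+1)\lambda^\circ_{k-1},\qquad\circ\in\{\pm,H\},\\
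(k+1-\beta_k)\mu^H_k+\beta_kn&\ge(k+1)\mu^H_{k-1}.
\end{split}
\end{equation}
Here $n$ is the number of vertices, $\lambda^\circ_k$ is the largest eigenvalue of $\Delta_k^\circ$, $\mu^H_k$ is the smallest eigenvalue of $\Delta_k^H$, and $\alpha_k,\beta_k\geq0$ are combinatorial constants recalled below.

Only one eigenvalue in dimension $k-1$ enters \eqref{BK}. A single face of large degree can make $\lambda^+_{k-1}$ arbitrarily large without affecting $\lambda^+_k$. On the other hand, a $k$-simplex has $k+1$ faces, so one expects a large eigenvalue in dimension $k$ to produce $k+1$ large eigenvalues in dimension $k-1$. Write $\lambda^+_{k-1,i}$ for the $i$-th largest eigenvalue of $\Delta^+_{k-1}$. The strongest statement of this kind would be a positive answer to the following question.

\begin{problem}\label{problem}
Does $\lambda^+_k\le\lambda^+_{k-1,k+1}$ hold for every simplicial complex?
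\end{problem}

Our main result is that this is true on average. Every complex of dimension at least $k+1$ satisfies
\begin{equation}\label{HM}
\lambda^+_k\le(k+1)\Big(\frac1{\lambda^+_{k-1,1}}+\dots+\frac1{\lambda^+_{k-1,k+1}}\Big)^{-1}.
\end{equation}
This contains O's conjecture, and it gives the inequality of Problem~\ref{problem} up to a factor $k+1$. We also replace the right-hand sides of \eqref{BK} by sums of $k+1$ extreme eigenvalues. Finally, we show that the answer to Problem~\ref{problem} itself is negative for every $k\ge1$.

We add two ingredients to the localization estimate of \cite{BK}. The first is the Pauli exclusion principle, which forces the localizations of a function to spread over at least $k+1$ eigenfunctions. The second, which gives the harmonic mean, is to apply the estimate of \cite{BK} one dimension higher in order to control the \emph{inverse} of $\Delta^+_{k-1}$.

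Section~\ref{prelim} fixes the notation and Section~\ref{local} collects the facts on localization. The main theorem and its corollaries are proved in Section~\ref{mainsec}. In Section~\ref{more} we bound all eigenvalues in dimension $k$ by those of the underlying graph. Section~\ref{sharp} contains cases of equality and the solution of Problem~\ref{problem}.

\section{Preliminaries}\label{prelim}

Let $V$ be a linearly ordered set with $n$ elements and let $\K$ be its power set. A \emph{simplicial complex} on $V$ is a family $\Sigma\subseteq\K$ that contains all singletons and is closed under taking subsets. We write $\Sigma_k$ for its members of cardinality $k+1$.

We identify the space $\ell^2(\K)$ of real functions on $\K$ with the exterior algebra of $\R^V$. The indicator function of $\{v_0<\dots<v_k\}$ corresponds to $e_{v_0}\wedge\dots\wedge e_{v_k}$. For $w\in\R^V$ let $c_w$ be the adjoint of $\phi\mapsto w\wedge\phi$, and abbreviate $c_v=c_{e_v}$. Then
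\begin{equation}\label{CAR}
c_wc_{w'}+c_{w'}c_w=0,\qquad c_wc_{w'}^*+c_{w'}^*c_w=\langle w,w'\rangle\,\mathrm{Id}.
\end{equation}
The subspace $\ell^2(\Sigma)$ of functions supported on $\Sigma$ is invariant under every $c_w$. Let $\pi$ be the orthogonal projection onto it and let $\widehat\delta=\sum_vc_v^*$. On $\ell^2(\Sigma)$ we define
\[
\delta=\pi\widehat\delta,\qquad\partial=\sum_{v\in V}c_v,\qquad R=(1-\pi)\widehat\delta .
\]
The restrictions $\delta_k\colon\ell^2(\Sigma_k)\to\ell^2(\Sigma_{k+1})$ and $\partial_k=\delta_k^*$, $k\ge-1$, are the usual \emph{coboundary} and \emph{boundary operators}. The \emph{up-}, \emph{down-} and \emph{Hodge Laplacians} are
\[
\Delta^+_k=\partial_k\delta_k,\qquad\Delta^-_k=\delta_{k-1}\partial_{k-1},\qquad\Delta^H_k=\Delta^+_k+\Delta^-_k.
\]
In particular, $\Delta_0^+$ is the Laplacian of the underlying graph. We list the eigenvalues of $\Delta^\circ_k$, with multiplicity, as $\lambda^\circ_k=\lambda^\circ_{k,1}\ge\lambda^\circ_{k,2}\ge\dots$, and those of $\Delta_k^H$ also as $\mu^H_k=\mu^H_{k,1}\le\mu^H_{k,2}\le\dots$. The nonzero eigenvalues of $\Delta^-_{k}$ are those of $\Delta^+_{k-1}$. The nonzero eigenvalues of $\Delta^H_k$ are those of $\Delta^+_k$ and $\Delta^+_{k-1}$ taken together.

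By \eqref{CAR} we have $\widehat\delta^*\widehat\delta+\widehat\delta\,\widehat\delta^*=n\,\mathrm{Id}$. This gives the identity of \cite[Lemma~2.1]{BK},
\begin{equation}\label{nId}
\langle\Delta^H_k\phi,\phi\rangle=\|\delta\phi\|^2+\|\partial\phi\|^2=n\|\phi\|^2-\|R\phi\|^2,\qquad\phi\in\ell^2(\Sigma_k).
\end{equation}
Hence all eigenvalues lie in $[0,n]$.

For $\sigma\in\K_{k+1}$ let $N(\sigma)=\#\{\tau\in\Sigma_k\mid\tau\subseteq\sigma\}$. Let $A_k$ be the set of all $\sigma\in\K_{k+1}\setminus\Sigma_{k+1}$ with $N(\sigma)\ge1$. The constants in \eqref{BK} are
\[
\alpha_k=\min_{\sigma\in A_k}N(\sigma)-1,\qquad\beta_k=\max_{\sigma\in A_k}N(\sigma)-1,
\]
and both are $0$ if $A_k$ is empty. Thus $0\le\alpha_k\le\beta_k\le k+1$.

\section{Localization}\label{local}

Following \cite{ABM,BK}, the \emph{localization} of $\phi\in\ell^2(\Sigma_k)$ at a vertex $v$ is the function $\phi_v=c_v\phi\in\ell^2(\Sigma_{k-1})$. Counting vertices and using \eqref{CAR}, we get
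\begin{equation}\label{sums}
\sum_{v\in V}\|\phi_v\|^2=(k+1)\|\phi\|^2,\qquad\partial\phi_v=-(\partial\phi)_v,\qquad\sum_{v\in V}\|\partial\phi_v\|^2=k\|\partial\phi\|^2 .
\end{equation}
The next lemma is a reformulation of the key estimate of Bartmann and Keller \cite[Lemma~4.4]{BK}. We give a short proof to keep the paper self-contained.

\begin{lemma}\label{energy}
Let $k\ge1$, let $\phi\in\ell^2(\Sigma_k)$ be a unit vector and put $h=\langle\Delta^H_k\phi,\phi\rangle$. Then
\begin{equation}\label{energyH}
(k+1-\alpha_k)h+\alpha_kn\le\sum_{v\in V}\langle\Delta^H_{k-1}\phi_v,\phi_v\rangle\le(k+1-\beta_k)h+\beta_kn
\end{equation}
and
\begin{equation}\label{energy+}
\sum_{v\in V}\|\delta\phi_v\|^2\ge(k+1)\|\delta\phi\|^2+\|\partial\phi\|^2+\alpha_k(n-h).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CAR}, $\widehat\delta\phi_v=\phi-c_v\delta\phi-c_vR\phi$. The first two terms on the right lie in $\ell^2(\Sigma)$, so $R\phi_v=-(1-\pi)c_vR\phi$. The function $R\phi$ is supported on $A_k$, and each $\sigma\in A_k$ has $k+2-N(\sigma)$ vertices $v$ with $\sigma\setminus\{v\}\notin\Sigma$. Therefore
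\[
\sum_{v\in V}\|R\phi_v\|^2=\sum_{\sigma\in A_k}\big(k+2-N(\sigma)\big)\,|R\phi(\sigma)|^2 .
\]
As $\|R\phi\|^2=n-h$, this number lies between $(k+1-\beta_k)(n-h)$ and $(k+1-\alpha_k)(n-h)$. By \eqref{nId} and \eqref{sums}, the middle term of \eqref{energyH} equals $(k+1)n-\sum_v\|R\phi_v\|^2$. This proves \eqref{energyH}. Subtracting the last identity of \eqref{sums} from the lower bound gives \eqref{energy+}.
\end{proof}

The second lemma rests on the Pauli principle for reduced density matrices of fermions; see Coleman \cite{Col}.

\begin{lemma}\label{pauli}
Let $k\geq1$, let $\phi\in\ell^2(\Sigma_k)$ be a unit vector and let $E\subseteq\ell^2(\Sigma_{k-1})$ be a subspace containing all $\phi_v$. Let $T$ be a self-adjoint operator on $E$ with eigenvalues $t_1\ge\dots\ge t_d$. Then $d\ge k+1$ and
\[
t_{d-k}+\dots+t_d\le\sum_{v\in V}\langle T\phi_v,\phi_v\rangle\le t_1+\dots+t_{k+1}.
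\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_d$ be a corresponding orthonormal eigenbasis. Put $w_i=\sum_v\langle\phi_v,f_i\rangle e_v$ and $m_i=\|w_i\|^2$. By \eqref{CAR} we have $\|w_i\wedge f_i\|\le\|w_i\|$, so
\[
m_i=\langle\phi,w_i\wedge f_i\rangle\le\|w_i\|=\sqrt{m_i}.
\]
Hence $0\le m_i\le1$. Moreover, $\sum_im_i=k+1$ by \eqref{sums}, which gives $d\ge k+1$. The sum in question is $\sum_im_it_i$. Under these constraints on the $m_i$, it lies between the sum of the $k+1$ smallest and the sum of the $k+1$ largest $t_i$.
\end{proof}

\section{Main Result}\label{mainsec}

\begin{theorem}[Mean value bounds]\label{main}
Let $\Sigma$ be a simplicial complex with $n$ vertices and let $1\le k\le\dim(\Sigma)$. In the statements on $\lambda^+_k$ assume $k<\dim(\Sigma)$, that is, $\Delta^+_k\ne0$.
\begin{itemize}
\item[(a)] We have $\lambda^+_{k-1,k+1}>0$ and
\[
\sum_{i=1}^{k+1}\frac1{\lambda^+_{k-1,i}}\le\frac{k+1}{\lambda^+_k}-\alpha_{k+1}\frac{n-\lambda^+_k}{(\lambda^+_k)^2}.
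\]
In particular, \eqref{HM} holds.
\item[(b)] For $\circ\in\{+,H\}$,
\[
(k+1-\alpha_k)\lambda^\circ_k+\alpha_kn\le\sum_{i=1}^{k+1}\lambda^\circ_{k-1,i}.
\]
\item[(c)] The smallest eigenvalues satisfy
\[
(k+1-\beta_k)\mu^H_k+\beta_kn\ge\sum_{i=1}^{k+1}\mu^H_{k-1,i}.
\]
\end{itemize}
\end{theorem}

Parts (b) and (c) have the same left-hand sides as \eqref{BK}. They are strictly stronger unless the extreme eigenvalue in dimension $k-1$ has multiplicity at least $k+1$. The case $\circ=-$ of \eqref{BK} coincides with the case $\circ=H$, because $\lambda^H_k=\max\{\lambda^+_k,\lambda^+_{k-1}\}=\lambda^-_k$.

\begin{corollary}\label{cor}
Let $1\le k<\dim(\Sigma)$ and $1\le j\le k+1$. Then
\[
\lambda^+_k\le\frac{k+1}{k+2-j}\,\lambda^+_{k-1,j}.
\]
Moreover, $\lambda^+_k<\lambda^+_{k-1}$ unless $\lambda^+_{k-1}$ has multiplicity at least $k+1$.
\end{corollary}

\begin{proof}
Each of the last $k+2-j$ terms of the sum in \eqref{HM} is at least $1/\lambda^+_{k-1,j}$. A harmonic mean equals its largest term only if all terms agree.
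\end{proof}

\begin{remark}
Let $\lambda_1(G)\ge\lambda_2(G)$ be the two largest Laplacian eigenvalues of a graph $G$ that contains a triangle. For the clique complex of $G$ we obtain
\[
\lambda^+_1\le\frac{2\lambda_1(G)\lambda_2(G)}{\lambda_1(G)+\lambda_2(G)}<2\lambda_2(G).
\]
For example, a triangle with $n-3$ pendant edges at one vertex has $\lambda_1(G)=n$ and $\lambda_2(G)=\lambda_1^+=3$. Here \eqref{BK} gives $\lambda^+_1\le n$, whereas \eqref{HM} gives $\lambda^+_1<6$.
\end{remark}

For part (a) we need one more lemma. The localizations of a unit vector in dimension $k+1$ have squared norms adding up to $k+2$. We show that, for a top eigenfunction, at least one unit of this total is orthogonal to the coboundaries.

\begin{lemma}\label{key}
Let $1\le k<\dim(\Sigma)$ and $\lambda=\lambda^+_k$. Let $\psi\in\ell^2(\Sigma_{k+1})$ be a unit vector with $\Delta^-_{k+1}\psi=\lambda\psi$, and let $Q$ be the orthogonal projection of $\ell^2(\Sigma_k)$ onto $\ran\delta_{k-1}$. Then
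\[
\sum_{v\in V}\|Q\psi_v\|^2\le k+1-\alpha_{k+1}\frac{n-\lambda}{\lambda}.
\]
\end{lemma}

\begin{proof}
Since $\lambda>0$, we have $\psi\in\ran\delta_k$. Thus $\delta\psi=0$ and $\|\partial\psi\|^2=\lambda$. Inequality \eqref{energy+} in dimension $k+1$ yields
\[
\sum_{v\in V}\|\delta_k\psi_v\|^2\ge\lambda+\alpha_{k+1}(n-\lambda).
\]
On the other hand, $\delta_kQ=0$ and $\|\delta_k\|^2=\lambda$. Together with \eqref{sums} this gives
\[
\sum_{v\in V}\|\delta_k\psi_v\|^2\le\lambda\sum_{v\in V}\|(1-Q)\psi_v\|^2=\lambda\Big(k+2-\sum_{v\in V}\|Q\psi_v\|^2\Big).
\]
Comparing the two estimates proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Take $\lambda$, $\psi$ and $Q$ as in Lemma~\ref{key} and let $E=\ran\partial_{k-1}$. This is the orthogonal complement of $\ker\Delta^+_{k-1}$, so $\Delta^+_{k-1}$ has an inverse $T$ on $E$. The operator $\delta_{k-1}T\partial_{k-1}$ is the identity on $\ran\delta_{k-1}=\delta_{k-1}E$ and vanishes on $\ker\partial_{k-1}$. Hence it equals $Q$.

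The function $\phi=\lambda^{-1/2}\partial\psi\in\ell^2(\Sigma_k)$ is a unit vector, and $\phi_v=-\lambda^{-1/2}\partial\psi_v\in E$ by \eqref{sums}. By Lemma~\ref{key},
\[
\sum_{v\in V}\langle T\phi_v,\phi_v\rangle=\frac1\lambda\sum_{v\in V}\|Q\psi_v\|^2\le\frac{k+1}\lambda-\alpha_{k+1}\frac{n-\lambda}{\lambda^2}.
\]
By Lemma~\ref{pauli}, $\dim E\ge k+1$ and the left-hand side is at least the sum of the $k+1$ smallest eigenvalues of $T$. These are the numbers $1/\lambda^+_{k-1,i}$, $1\le i\le k+1$.

(b) For $\circ=H$, let $\phi$ be a unit eigenfunction for $\lambda^H_k$. Combine the lower bound in \eqref{energyH} with Lemma~\ref{pauli} for $T=\Delta^H_{k-1}$ on $E=\ell^2(\Sigma_{k-1})$. For $\circ=+$, a unit eigenfunction $\phi$ for $\lambda_k^+>0$ lies in $\ran\partial_k$. Hence $\partial\phi=0$ and $h=\|\delta\phi\|^2=\lambda^+_k$. Now combine \eqref{energy+} with Lemma~\ref{pauli} for $T=\Delta^+_{k-1}$.

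(c) Let $\phi$ be a unit eigenfunction for $\mu^H_k$. Combine the upper bound in \eqref{energyH} with the lower bound in Lemma~\ref{pauli} for $T=\Delta^H_{k-1}$.
\end{proof}

Part (c) relaxes the hypothesis of the vanishing criterion \cite[Corollary~4.5]{BK} for the reduced cohomology $H^k(\Sigma,\R)$. That criterion requires the following bound for the smallest eigenvalue $\mu^H_\ell$ itself.

\begin{corollary}
Let $0\le\ell<k\le\dim(\Sigma)$. If
\[
\frac1{\ell+2}\sum_{i=1}^{\ell+2}\mu^H_{\ell,i}>n\bigg(1-\prod_{j=\ell+1}^k\Big(1-\frac{\beta_j}{j+1}\Big)\bigg),
\]
then $H^k(\Sigma,\R)=\{0\}$.
\end{corollary}

\begin{proof}
Put $b_j=1-\beta_j/(j+1)\ge0$, and let $\bar\mu_j$ be the mean of the $j+2$ smallest eigenvalues of $\Delta^H_j$. Theorem~\ref{main}(c) gives $b_j(n-\mu^H_j)\le n-\bar\mu_{j-1}\le n-\mu^H_{j-1}$. Hence
\[
b_{\ell+1}\cdots b_k\,(n-\mu^H_k)\le n-\bar\mu_\ell<b_{\ell+1}\cdots b_k\,n .
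\]
So $\mu^H_k\neq0$, and $H^k(\Sigma,\R)\cong\ker\Delta^H_k$ is trivial \cite{Eck}.
\end{proof}

\section{More upper bounds on the spectrum}\label{more}

Let $S^\circ_{k+1,j}$ be the $j$-th largest of the $\binom n{k+1}$ sums $\sum_{i\in I}\lambda^\circ_{0,i}$ with $\#I=k+1$. For flag complexes, Lew \cite{LewComp} used additive compound matrices to bound every eigenvalue of $\Delta^H_k$ from below in terms of such sums. Combining his tool with Lemma~\ref{energy} gives upper bounds for all complexes.

\begin{proposition}
For $\circ\in\{+,H\}$, $1\le k\le\dim(\Sigma)$ and $1\le j\le\#\Sigma_k$, we have
\[
\lambda^\circ_{k,j}\le\frac{S^\circ_{k+1,j}}{k+1}.
\]
In particular, $\lambda^+_k$ is at most the arithmetic mean of the $k+1$ largest Laplacian eigenvalues of the underlying graph.
\end{proposition}

\begin{proof}
As $h\le n$ in Lemma~\ref{energy}, every $\phi\in\ell^2(\Sigma_k)$ satisfies
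\[
(k+1)\langle\Delta^\circ_k\phi,\phi\rangle\le\sum_{v\in V}\langle\Delta^\circ_{k-1}\phi_v,\phi_v\rangle .
\]
Let $f_1,\dots,f_n$ be an orthonormal basis of $\R^V$ with $\Delta^\circ_0f_i=\lambda^\circ_{0,i}f_i$. We iterate the inequality down to dimension $0$ and then use \eqref{CAR} and \eqref{sums}:
\[
(k+1)!\,\langle\Delta^\circ_k\phi,\phi\rangle\le\sum_{i=1}^n\lambda^\circ_{0,i}\sum_{v_1,\dots,v_k}\|c_{f_i}c_{v_1}\cdots c_{v_k}\phi\|^2=k!\sum_{i=1}^n\lambda^\circ_{0,i}\|c_{f_i}\phi\|^2 .
\]
The last sum is a quadratic form on $\ell^2(\K_k)$. It is diagonal in the orthonormal basis $f_{i_0}\wedge\dots\wedge f_{i_k}$, $i_0<\dots<i_k$, with entries $\lambda^\circ_{0,i_0}+\dots+\lambda^\circ_{0,i_k}$. The claim follows from the min-max principle.
\end{proof}

\section{Sharpness}\label{sharp}

We use the standard formula for the join of two complexes; see \cite{DR}. Under the identification $\ell^2(X*Y)=\ell^2(X)\otimes\ell^2(Y)$, which includes the empty simplices,
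\begin{equation}\label{join}
\Delta^H(X*Y)=\Delta^H(X)\otimes\mathrm{Id}+\mathrm{Id}\otimes\Delta^H(Y).
\end{equation}

For the full simplex all nonzero eigenvalues equal $n$, so Theorem~\ref{main} holds with equality. If $n=k+2$, then $\Delta^+_{k-1}$ has rank $k+1$. Hence no further eigenvalue can be included in \eqref{HM}.

Part (c) is attained even when the eigenvalues on its right-hand side are distinct. Choose integers $m_1,\dots,m_{k+1}\in[m,2m-2]$ for some $m\ge2$. Let $X_i$ be the disjoint union of a point and a full simplex on $m_i-1$ vertices, and let $\Sigma=X_1*\dots*X_{k+1}$. The operator $\Delta^H(X_i)$ has a simple eigenvalue $0$, which occurs in dimension $0$. It has the eigenvalue $m_i$ in dimension $-1$, and all its nonzero eigenvalues are at least $m_i-1$. By \eqref{join}, $\mu^H_k=0$ and the $k+1$ smallest eigenvalues of $\Delta^H_{k-1}$ are $m_1,\dots,m_{k+1}$. Since $\Sigma$ is a flag complex, $\beta_k\le1$. Thus both sides of (c) equal $n$.

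We now answer Problem~\ref{problem}.

\begin{theorem}\label{counter}
For every $k\ge1$ there is a simplicial complex with
\[
\lambda^+_k>\lambda^+_{k-1,k+1}\qquad\text{and}\qquad\lambda^+_k>\lambda^+_{0,k+1}.
\]
\end{theorem}

The examples are built from the following graph $G_s$ on $6s+4$ vertices. Take six disjoint sets $U_a,W_a$, $a\in\{0,\pm1\}$, of size $s$. Join every vertex of $U=\bigcup_aU_a$ to every vertex of $W=\bigcup_aW_a$. Add four vertices $x_{a,b}$, $a,b\in\{\pm1\}$. Join $x_{a,b}$ to $x_{-a,b}$, to $x_{a,-b}$ and to all of $U_0\cup U_a\cup W_0\cup W_b$.

\begin{lemma}\label{graph}
For $s\ge17$, the clique complex of $G_s$ satisfies
\[
\lambda^+_{0,1}>4s+4,\qquad\lambda^+_{0,2}=4s+4,\qquad\lambda^+_1>4s+4.
\]
\end{lemma}

\begin{proof}
Put $t=4s+4$. The degrees are $3s+4$ on $U_0\cup W_0$, $3s+2$ on the rest of $U\cup W$, and $4s+2$ at each $x_{a,b}$. We split the functions on the vertices into mutually orthogonal subspaces that are invariant under $\Delta_0^+$. All values that are not specified are zero.
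\begin{itemize}
\item[(i)] Functions with sum zero supported on one of the six sets. These are eigenfunctions with eigenvalue $3s+4$ or $3s+2$.
\item[(ii)] The function $x_{a,b}\mapsto ab$. It has eigenvalue $t$.
\item[(iii)] Functions with value $ay$ on $U_a$ and $az$ at $x_{a,b}$. The Laplacian acts on $(y,z)$ by
\[
M=\begin{pmatrix}3s+2&-2\\-s&4s+2\end{pmatrix}.
\]
The matrix $t-M$ has trace $s+4$ and determinant $4$, so both eigenvalues of $M$ are less than $t$. The same holds for the functions with value $by$ on $W_b$ and $bz$ at $x_{a,b}$.
\item[(iv)] Functions that are constant on $U_0\cup W_0$, on the rest of $U\cup W$, and on the four vertices $x_{a,b}$. Here the matrix is
\[
M=\begin{pmatrix}2s+4&-2s&-4\\-s&s+2&-2\\-2s&-2s&4s\end{pmatrix}.
\]
Its row sums vanish, two rows of $t-M$ coincide, and its trace is $7s+6$. So its eigenvalues are $0$, $t$ and $3s+2$.
\item[(v)] Functions with values $y$ on $U_0$, $-y$ on $W_0$, $z$ on $U_{\pm1}$ and $-z$ on $W_{\pm1}$. Here
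\[
M=\begin{pmatrix}4s+4&2s\\s&5s+2\end{pmatrix}.
\]
Since $\det(t-M)=-2s^2<0$, exactly one eigenvalue exceeds $t$.
\end{itemize}
The dimensions add up to $6(s-1)+1+4+3+2=6s+4$. This proves the first two claims.

For the third claim, regard $\phi\in\ell^2(\Sigma_1)$ as an antisymmetric function on pairs of adjacent vertices, so that $\delta\phi(p,q,r)=\phi(p,q)+\phi(q,r)+\phi(r,p)$. For neighbors $u\in U$ and $w\in W$ of $x_{a,b}$ let
\begin{align*}
\phi(x_{a,b},u)&=ab,&\phi(x_{a,b},x_{a,-b})&=-2ab,\\
\phi(x_{a,b},w)&=-ab,&\phi(x_{a,b},x_{-a,b})&=2ab.
\end{align*}
For $u\in U_a$ and $w\in W_b$ with $a,b\in\{0,\pm1\}$ let $\phi(u,w)=ab/(2s)$. Then $\|\phi\|^2=16s+16+1$.

Each $x_{a,b}$ lies in $4s^2$ triangles of the form $\{x_{a,b},u,w\}$. On $s^2$ of them $|\delta\phi|=2+1/(2s)$, and on the others $|\delta\phi|=2$. Further, $|\delta\phi|=4$ on the triangles $\{x_{a,b},x_{a,-b},u\}$ with $u\in U_0\cup U_a$ and on the triangles $\{x_{a,b},x_{-a,b},w\}$ with $w\in W_0\cup W_b$. There are $8s$ of these, and $\delta\phi$ vanishes on all remaining triangles. Thus
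\[
\|\delta\phi\|^2=4\Big(\big(2s+\tfrac12\big)^2+12s^2\Big)+128s=64s^2+136s+1 .
\]
It follows that $\|\delta\phi\|^2-t\|\phi\|^2=4s-67>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
For a complex $X$ and $t>0$, let $\nu_j$ be the number of eigenvalues of $\Delta^+_j(X)$ that exceed $t$, and put $P_{X,t}(z)=\sum_{j\ge-1}\nu_jz^{j+1}$. The corresponding polynomial for the Hodge Laplacians is $(1+z)P_{X,t}(z)$.

Let $t=72$. Start from the graph $G_{17}$ and fill in its triangles one at a time. Each step adds a positive semidefinite operator of rank one to $\Delta^+_1$, so it increases $\nu_1$ by at most one. By Lemma~\ref{graph} we reach a two-dimensional complex $X$ with $\nu_0=\nu_1=1$. Also $\nu_{-1}=1$, since $\Delta^+_{-1}$ is multiplication by the number $106$ of vertices. Hence $P_{X,t}(z)=1+z+z^2$.

Let $\Sigma$ be the join of $X$ with the full simplex on $k-1$ vertices. The Hodge Laplacian of that simplex is $(k-1)\,\mathrm{Id}$, so \eqref{join} gives
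\[
P_{\Sigma,t+k-1}(z)=(1+z)^{k-1}(1+z+z^2).
\]
The coefficient of $z^{k+1}$ is $1$, and the coefficients of $z^k$ and of $z$ both equal $k$. Therefore $\lambda^+_k$ exceeds $t+k-1$, while $\lambda^+_{k-1,k+1}$ and $\lambda^+_{0,k+1}$ do not.
\end{proof}

\begin{remark}
Let $C_k$ be the least constant such that $\lambda^+_k\le C_k\lambda^+_{k-1,k+1}$ for all complexes. Corollary~\ref{cor} and Theorem~\ref{counter} show that $1<C_k\le k+1$. We have not determined $C_k$, and we do not know whether the harmonic mean in \eqref{HM} can be replaced by a power mean with a finite exponent below $-1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABM} R.~Aharoni, E.~Berger and R.~Meshulam, Eigenvalues and homology of flag complexes and vector representations of graphs, \emph{Geom. Funct. Anal.} 15 (2005), 555--566.

\bibitem{BK} P.~Bartmann and M.~Keller, Eigenvalue growth of the discrete Hodge Laplacian across dimensions, arXiv:2608.11170.

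\bibitem{COW} Z.~Chen, S.~O and J.~Wang, Extremal eigenvalues of combinatorial Hodge Laplacians, arXiv:2606.19742.

\bibitem{Col} A.~J.~Coleman, Structure of fermion density matrices, \emph{Rev. Mod. Phys.} 35 (1963), 668--686.

\bibitem{DR} A.~M.~Duval and V.~Reiner, Shifted simplicial complexes are Laplacian integral, \emph{Trans. Amer. Math. Soc.} 354 (2002), 4313--4344.

\bibitem{Eck} B.~Eckmann, Harmonische Funktionen und Randwertaufgaben in einem Komplex, \emph{Comment. Math. Helv.} 17 (1944/45), 240--255.

\bibitem{Gar} H.~Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, \emph{Ann. of Math.} 97 (1973), 375--423.

\bibitem{HLW} Y.~Han, L.~Lu and J.~Wang, On the sum of the two largest eigenvalues of the curl-curl operator on graphs, arXiv:2606.26512.

\bibitem{LewGaps} A.~Lew, Spectral gaps of simplicial complexes without large missing faces, \emph{Int. Math. Res. Not.} (2020).

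\bibitem{LewComp} A.~Lew, Laplacian eigenvalues of independence complexes via additive compound matrices, \emph{Discrete Anal.} (2024), Paper No.~15.

\bibitem{ZHZ} X.~Zhan, X.~Huang and J.-X.~Zhou, Eigenvalue bounds for combinatorial Laplacians and an application to random complexes, arXiv:2510.25083.

\bibitem{ZF} H.-Z.~Zhang and Y.-Z.~Fan, Upper bounds for the largest Laplacian eigenvalue of simplicial complexes, arXiv:2606.21233.

\end{thebibliography}

\end{document}
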